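\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\newcommand{\vp}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{pro}{Proposition}

\theoremstyle{definition}
\newtheorem{defn}{Definition}

\begin{document}

\title{A short proof of the equidistribution of local inverse iterates near hyperbolic repellors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Lambda$ be a connected hyperbolic repellor of a smooth map which need not be invertible or expanding. Mihailescu proved that the averages of Dirac measures over the consecutive preimages of a point near $\Lambda$ converge, in the mean with respect to Lebesgue measure, to the equilibrium measure of the stable potential. We give a short proof of this theorem. A change of variables turns the sum over all inverse branches into one integral over forward orbits, whose growth rate is a pressure, and Jensen's inequality concludes. The argument uses no Gibbs estimates, no bounded distortion and no ergodic theorem. It also gives an exponential bound for deviations, hence convergence of the whole sequence almost everywhere.
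\end{abstract}

\section{Introduction}\label{sec1}

Near a hyperbolic attractor, the forward orbit of Lebesgue almost every point is distributed according to the SRB measure, which is the equilibrium measure of the unstable potential (\cite{Bo}, \cite{BR}; see \cite{QZ}, \cite{QXZ} for non-invertible maps). For a repellor of a diffeomorphism, the same result applied to $f^{-1}$ describes the past. For an \textbf{endomorphism} this is not available. A point has many pasts, and in the presence of stable directions the inverse branches do not contract.

Mihailescu (\cite{Mi}, Theorem 2) showed that the \textbf{consecutive preimage sets} of a point near a connected hyperbolic repellor $\Lambda$ have a limit distribution nonetheless. If $f$ is $d$-to-1 on $\Lambda$, consider the probabilities
$$
\mu_n^z=\frac1{d^n}\sum_y\frac1n\sum_{i=1}^n\delta_{f^iy},
$$
where $y$ runs over the $n$-preimages of $z$ near $\Lambda$. Then for each continuous $g$, the functions $z\mapsto\mu_n^z(g)$ converge to $\mu_s(g)$ in $L^1$ of Lebesgue measure on a neighbourhood $V$ of $\Lambda$. Here $\mu_s$, the \textbf{inverse SRB measure}, is the equilibrium measure of $\Phi^s=\log|\det Df|_{E^s}|$. A related theorem for arbitrary H\"older potentials is in \cite{Mi2}, and inverse SRB measures for non-uniformly hyperbolic maps of the two-torus are constructed in \cite{JS}.

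The proof in \cite{Mi} applies the ergodic theorem to $\mu_s$ on the natural extension and then transfers the conclusion to Lebesgue measure. The transfer needs Gibbs estimates for $\mu_s$, a volume estimate based on bounded distortion, a separate proof that $P(\Phi^s)=\log d$, and a decomposition of $V$ into intersections of $d^n$ tubular unstable neighbourhoods.

The \textbf{main directions and results} of this note are as follows. We never compare Lebesgue measure with $\mu_s$, and we never follow an individual inverse branch in a volume estimate. Instead we show that, for every continuous $g$,
\begin{equation}\label{key}
\limsup_{n\to\infty}\frac1n\log\int_V\sum_y e^{g(y)+\ldots+g(f^{n-1}y)}\,dm(z)=P(\Phi^s+g).
\end{equation}
After the substitution $z=f^ny$ this is a statement about forward orbits, Theorem \ref{pressure}. As only a growth rate is wanted, a volume estimate with errors $e^{\pm n\delta}$ is enough, and we prove it directly in Lemma \ref{volume}. The case $g=0$ of (\ref{key}) reads $P(\Phi^s)=\log d$. The general case, with Jensen's inequality, gives Mihailescu's theorem with an exponential bound for deviations (Theorem \ref{physical}). Almost everywhere convergence, obtained in Corollary 1 of \cite{Mi} along a subsequence, then holds along the whole sequence. Section \ref{sec3} contains an application to single prehistories and two examples.

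The tools are classical; what we contribute is their use to shorten this proof. Lemma \ref{volume} is a weak form of the Bowen--Ruelle volume lemma (\cite{BR}, and \cite{QZ} for endomorphisms), proved by Hadamard's graph transform. Theorem \ref{pressure} is a weighted form of Bowen's formula for the escape rate (\cite{Bo}, Chapter 4); see \cite{PP} for a version on unstable discs. Lemma \ref{tangent} is the usual link between uniqueness of the equilibrium measure and differentiability of pressure (\cite{W}, Chapter 9). Deducing convergence from exponential moments is the method of large deviations, as in Kifer \cite{Ki}. It has been applied to forward orbits of Axiom A endomorphisms in \cite{LQZ} and to preimages under rational maps in \cite{PS}. For physical measures of $\mathcal C^1$ attractors, where bounded distortion is not available, see \cite{Q}.

\section{Main results.}\label{sec2}

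Throughout, $f:M\to M$ is a $\mathcal C^2$ map of a Riemannian manifold, $C_f$ is its critical set and $m$ is the Lebesgue measure. We use the notion of repellor from \cite{Mi}.

\begin{defn}\label{repellor}
A compact set $\Lambda=f(\Lambda)$, disjoint from $C_f$, is a \textbf{repellor} if $f|_\Lambda$ is topologically transitive and some neighbourhood $U_0$ of $\Lambda$ satisfies $\Lambda=\bigcap_{n\in\mathbb Z}f^nU_0$ and $\bar U_0\subset f(U_0)$.
\end{defn}

Since $U_0\subset f^nU_0$ for $n\ge0$, the repellor consists of the points whose forward orbit stays in $U_0$. As in \cite{Mi}, preimages are counted in a neighbourhood $U$ which is close enough to $\Lambda$. All we require is that $U$ be open, that $\bar U$ be compact, and that
\begin{equation}\label{isol}
\Lambda=\bigcap_{n\ge0}f^{-n}\bar U.
\end{equation}
The last condition is automatic if $\bar U\subset U_0$. Let $d(z)$ be the number of preimages of $z$ in $U$, and put
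$$
f_U^{-n}z:=\{y:\ f^ny=z\ \text{ and }\ y,fy,\ldots,f^ny\in U\}.
$$
This is the set denoted by $f^{-n}z\cap U$ in \cite{Mi}. The intermediate iterates must lie in $U$, because functions on $U$ are evaluated at them.

The \textbf{natural extension} $\hat\Lambda$ is the space of prehistories $\hat x=(x_0,x_{-1},\ldots)$ in $\Lambda$, where $fx_{-i-1}=x_{-i}$, with the shift $\hat f\hat x=(fx_0,x_0,x_{-1},\ldots)$. Prehistories are given the metric $\sum_{i\ge0}2^{-i}\dist(x_{-i},y_{-i})$. We assume that $\Lambda$ is \textbf{hyperbolic}: there are a continuous invariant splitting $T_{x_0}M=E^u_{\hat x}\oplus E^s_{x_0}$ over $\hat\Lambda$ and constants $C_0>0$, $\lambda\in(0,1)$ such that $Df^k|_{E^s}$ and $Df^{-k}|_{E^u}$ have norm at most $C_0\lambda^k$ for $k\ge0$. The inverse derivatives are taken along $\hat x$. Define two continuous functions on $\Lambda$ by
$$
\Phi^s(x):=\log\big|\det Df|_{E^s_x}\big|,\qquad \Phi^u:=\Phi^s-\log|\det Df|.
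$$

Write $S_n\psi=\sum_{i=0}^{n-1}\psi\circ f^i$ and $\nu(\psi)=\int\psi\,d\nu$. The Bowen ball $B_n(x,\vp)$ is the set of $y\in M$ with $\dist(f^ix,f^iy)\le\vp$ for $0\le i\le n$. A set $F\subset\Lambda$ is $(n,\vp)$-separated if $x'\notin B_n(x,\vp)$ for distinct $x,x'\in F$. The pressure of a continuous function $\psi$ on $\Lambda$ is $P(\psi)=\lim_{\vp\to0}P(\psi,\vp)$, where
$$
P(\psi,\vp):=\limsup_{n\to\infty}\frac1n\log\sup\Big\{\sum_{x\in F}e^{S_n\psi(x)}:\ F\ \text{is $(n,\vp)$-separated}\Big\}.
$$
By the Variational Principle (\cite{W}), $P(\psi)$ is the supremum of $h_\nu(f)+\nu(\psi)$ over invariant probabilities $\nu$ on $\Lambda$. The maximizers are the \textbf{equilibrium measures} of $\psi$.

We quote three standard facts. They hold because $(\hat\Lambda,\hat f)$ is a transitive Smale space whose invariant probabilities correspond to those of $f|_\Lambda$, homeomorphically and with equal entropy (\cite{QXZ}, Chapters I and IV; \cite{Ru}, Chapter 7).

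\begin{itemize}
\item[(a)] \textit{Shadowing.} For each $\vp>0$ there is $\beta>0$ with this property: if $\hat x^0,\ldots,\hat x^n\in\hat\Lambda$ and $\dist(\hat f\hat x^i,\hat x^{i+1})<\beta$ for $i<n$, then some $\hat x\in\hat\Lambda$ satisfies $\dist(\hat f^i\hat x,\hat x^i)<\vp$ for $0\le i\le n$.
\item[(b)] The map $\nu\mapsto h_\nu(f)$ is upper semicontinuous, since $\hat f$ is expansive. So every continuous function has an equilibrium measure.
\item[(c)] The function $\Phi^s$ is H\"older continuous, and so it has only one equilibrium measure. This is the definition of $\mu_s$.
\end{itemize}

We begin by choosing the neighbourhood $V$.

\begin{pro}\label{cover}
If $\Lambda$ is connected, there are an integer $d\ge1$ and an open set $V\supset\Lambda$ with $\bar V\subset U\setminus C_f$, such that each point of $V$ has exactly $d$ preimages in $U$, all of which lie in $V$.
\end{pro}

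\begin{proof}
Let $x\in\Lambda$. By (\ref{isol}), its preimages in $\bar U$ belong to $\Lambda$, so they are non-critical points of $U$. By compactness of $\bar U$ and the inverse function theorem, $d(\cdot)$ is finite and constant near $x$. As $\Lambda=f(\Lambda)$ is connected, $d(\cdot)$ equals a constant $d\ge1$ on a neighbourhood $W\subset U\setminus C_f$ of $\Lambda$.

The compact sets $\bigcap_{i=0}^Nf^{-i}\bar U$ decrease to $\Lambda$, so one of them lies in $W$. For this $N$ take $V=\bigcap_{i=0}^Nf^{-i}U$. Then $\bar V\subset W$ and $U\cap f^{-1}V\subset V$.
\end{proof}

From now on $\Lambda$ is connected, $V$ is fixed, and $\|g\|$ is the supremum norm of a function $g$ on $\bar V$. Put $V_n:=\bigcap_{i=0}^nf^{-i}V$. By Proposition \ref{cover}, the map $f^n:V_n\to V$ is a local diffeomorphism whose fibre over $z$ is $f_U^{-n}z$, a set of $d^n$ points.

\begin{lem}\label{volume}
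For each $\delta>0$ and all sufficiently small $\vp>0$ there is $C>0$ such that
$$
C^{-1}e^{-n\delta}\le m(B_n(x,\vp))\,e^{-S_n\Phi^u(x)}\le Ce^{n\delta},\qquad x\in\Lambda,\ n\ge1.
$$
\end{lem}

\begin{proof}
On $E^u_{\hat x}\oplus E^s_{x_0}$ we use the adapted norm
$$
|(u,s)|:=\sup_{k\ge0}\lambda^{-k}\max\{\|Df^{-k}u\|,\|Df^ks\|\}.
$$
It agrees with the Riemannian norm up to a uniform factor $K$. For it, $Df|_{E^s}$ and $Df^{-1}|_{E^u}$ have norm at most $\lambda$. Volumes and determinants remain the Riemannian ones. Fix $\kappa\in(0,1-\lambda)$ with $(1-\kappa)^{\dim M}\ge e^{-\delta}$.

Choose a prehistory $\hat x$ of $x$. Let $Q_i=Q_i^u\times Q_i^s$ be the closed ball of radius $r$ in $T_{f^ix}M$, for the splitting and the norm at $\hat f^i\hat x$. The map $F_i:=\exp_{f^{i+1}x}^{-1}\circ f\circ\exp_{f^ix}$ satisfies $F_i(0)=0$ and $DF_i(0)=A_i^u\oplus A_i^s$. For $r$ small, independently of $\hat x$ and $i$, we have $|DF_i-DF_i(0)|\le\kappa$ on $Q_i$. We shall compute the volume of
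$$
X(r):=\{v\in Q_0:\ F_{i-1}\circ\ldots\circ F_0(v)\in Q_i\ \text{ for }1\le i\le n\}.
$$

Let $\gamma:Q_i^u\to Q_i^s$ be a $\mathcal C^1$ map with $|D\gamma|\le1$, and write
$$
F_i(u,\gamma(u))=(A_i^uu+\rho(u),\,\sigma(u)).
$$
Then $|\rho|\le\kappa r$ and $|D\rho|\le\kappa$. Since $\lambda+\kappa<1$, also $|\sigma|\le r$ and $|D\sigma|\le1$. For $w\in Q_{i+1}^u$, the map $u\mapsto(A_i^u)^{-1}(w-\rho(u))$ is a contraction of $Q_i^u$ into its interior. So $A_i^uu+\rho(u)=w$ has exactly one solution $u=\theta_i(w)$ in $Q_i^u$. The derivative $A_i^u+D\rho$ expands by at least $\lambda^{-1}-\kappa>1$, so $\theta_i$ is a $\mathcal C^1$ embedding with $|D\theta_i|\le1$. Therefore $F_i(\operatorname{graph}\gamma)\cap Q_{i+1}$ is the graph of $\sigma\circ\theta_i$, a map of the same kind as $\gamma$. Moreover the eigenvalues of $I+(A_i^u)^{-1}D\rho$ lie within $\kappa$ of $1$, whence
$$
e^{-\delta}\le|\det D\theta_i|\cdot|\det A_i^u|\le e^{\delta}.
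$$

Apply this $n$ times, starting from a constant map $\gamma\equiv s\in Q_0^s$. The slice $\{u:(u,s)\in X(r)\}$ is then $\theta_0\circ\ldots\circ\theta_{n-1}(Q_n^u)$. So its volume lies within a factor $e^{n\delta}$ of
$$
\operatorname{vol}(Q_n^u)\,\big|\det Df^n|_{E^u_{\hat x}}\big|^{-1}.
$$
The angle between $E^u$ and $E^s$ is bounded below, so $|\det Df^n|_{E^u_{\hat x}}|^{-1}$ equals $e^{S_n\Phi^u(x)}$ up to a uniformly bounded factor. Integrating over $s$, we find that the volume of $X(r)$ lies within a factor $C(r)e^{n\delta}$ of $e^{S_n\Phi^u(x)}$. The lemma follows, because $\exp_xX(\vp/K)\subset B_n(x,\vp)\subset\exp_xX(K\vp)$.
\end{proof}

\begin{thm}\label{pressure}
For every continuous function $\psi$ on $\bar V$,
$$
\limsup_{n\to\infty}\frac1n\log\int_{V_n}e^{S_n\psi}\,dm=P(\psi+\Phi^u).
$$
\end{thm}

\begin{proof}
Denote the left side by $R$ and fix $\delta>0$. Let $\vp$ be small, and let $r$ be $\vp/2$ or $2\vp$. For $x\in\Lambda$ we have $B_n(x,r)\subset V_n$. By Lemma \ref{volume} and the uniform continuity of $\psi$, there is $C$ independent of $x$ and $n$ with
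\begin{equation}\label{ball}
C^{-1}e^{-2n\delta}\le e^{-S_n(\psi+\Phi^u)(x)}\int_{B_n(x,r)}e^{S_n\psi}\,dm\le Ce^{2n\delta}.
\end{equation}
The balls $B_n(x,\vp/2)$ centred on an $(n,\vp)$-separated set are disjoint. Summing (\ref{ball}) over them gives $R\ge P(\psi+\Phi^u,\vp)-2\delta$.

For the other inequality we use shadowing. By (\ref{isol}), the compact sets $\hat K_L$ of prehistories contained in $\overline{V_L}$ decrease to $\hat\Lambda$. By Proposition \ref{cover}, a point $y\in V_{n+L}$ has a prehistory $\hat y$ in $V$, and then $\hat y,\ldots,\hat f^n\hat y\in\hat K_L$. Replace each of these by a nearest point of $\hat\Lambda$. The displacements, and the jumps of the resulting pseudo-orbit, tend to $0$ as $L\to\infty$, uniformly in $n$ and $y$. So by (a) there is $L$, independent of $n$, such that each $y\in V_{n+L}$ lies in $B_n(x,\vp)$ for some $x\in\Lambda$.

Hence, if $F$ is a maximal $(n,\vp)$-separated set, the balls $B_n(x,2\vp)$ with $x\in F$ cover $V_{n+L}$. By (\ref{ball}),
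$$
\int_{V_{n+L}}e^{S_{n+L}\psi}\,dm\le Ce^{L\|\psi\|+2n\delta}\sum_{x\in F}e^{S_n(\psi+\Phi^u)(x)}.
$$
Thus $R\le P(\psi+\Phi^u,\vp)+2\delta$. Let $\vp\to0$ and then $\delta\to0$.
\end{proof}

The measure $\mu_s$ enters the proof only through the next lemma.

\begin{lem}\label{tangent}
For each $g\in\mathcal C(\bar V,\mathbb R)$ and $\eta>0$ there is $t>0$ such that
$$
P(\Phi^s+tg)-P(\Phi^s)<t(\mu_s(g)+\eta).
$$
\end{lem}

\begin{proof}
For $t>0$ let $\nu_t$ be an equilibrium measure of $\Phi^s+tg$. Then
$$
P(\Phi^s)-t\|g\|\le P(\Phi^s+tg)=h_{\nu_t}(f)+\nu_t(\Phi^s)+t\nu_t(g)\le P(\Phi^s)+t\nu_t(g).
$$
So $h_{\nu_t}(f)+\nu_t(\Phi^s)\to P(\Phi^s)$ as $t\to0$. By (b), every weak limit point of $\nu_t$ is an equilibrium measure of $\Phi^s$, and by (c), $\nu_t\to\mu_s$. The last inequality in the display now gives the claim.
\end{proof}

We come to the main theorem. Its second assertion is Theorem 2 of \cite{Mi}.

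\begin{thm}\label{physical}
Let $\Lambda$ be a connected hyperbolic repellor for a $\mathcal C^2$ endomorphism $f$, and let $V\subset U$ be as in Proposition \ref{cover}. For $z\in V$ define
$$
\mu_n^z:=\frac1n\sum_{y\in f_U^{-n}z}\frac1{d(fy)\cdots d(f^ny)}\sum_{i=1}^n\delta_{f^iy}.
$$
Let $g$ be a continuous real function on $U$, or just on $\bar V$. Then for each $\eta>0$ there is $c>0$ such that, for all large $n$,
\begin{equation}\label{dev}
m\{z\in V:\ |\mu_n^z(g)-\mu_s(g)|>\eta\}\le e^{-cn}.
\end{equation}
In particular,
$$
\int_V|\mu_n^z(g)-\mu_s(g)|\,dm(z)\mathop{\longrightarrow}_{n\to\infty}0.
$$
\end{thm}

\begin{proof}
The change of variables $z=f^ny$ gives
\begin{equation}\label{change}
\int_V\sum_{y\in f_U^{-n}z}e^{S_ng(y)}\,dm(z)=\int_{V_n}e^{S_n(g+\log|\det Df|)}\,dm.
\end{equation}
By Theorem \ref{pressure}, the upper growth rate of this quantity is $P(\Phi^s+g)$, which is (\ref{key}). For $g=0$ the left side is $d^nm(V)$, so $P(\Phi^s)=\log d$.

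All the weights $d(f^iy)$ equal $d$. Hence $n\mu_n^z(g)$ is the average of $S_ng(fy)$ over the $d^n$ points $y\in f_U^{-n}z$. Since $S_ng(fy)\le S_ng(y)+2\|g\|$, Jensen's inequality gives
$$
e^{n\mu_n^z(g)}\le e^{2\|g\|}\,d^{-n}\sum_{y\in f_U^{-n}z}e^{S_ng(y)}.
$$
Integrating, we obtain for every continuous $g$
\begin{equation}\label{moment}
\limsup_{n\to\infty}\frac1n\log\int_Ve^{n\mu_n^z(g)}\,dm(z)\le P(\Phi^s+g)-P(\Phi^s).
\end{equation}

Take $t>0$ from Lemma \ref{tangent}, with $\eta/2$ in place of $\eta$. Markov's inequality and (\ref{moment}) for the function $tg$ show that, for large $n$,
$$
m\{z\in V:\ \mu_n^z(g)>\mu_s(g)+\eta\}\le e^{-nt(\mu_s(g)+\eta)}\int_Ve^{n\mu_n^z(tg)}\,dm(z)\le e^{-nt\eta/2}.
$$
Together with the same estimate for $-g$, this proves (\ref{dev}). Finally, the integral in the statement is at most $\eta\,m(V)+2\|g\|e^{-cn}$ for large $n$, and $\eta$ is arbitrary.
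\end{proof}

\begin{cor}\label{ae}
For Lebesgue almost every $z\in V$, the whole sequence $(\mu_n^z)_n$ converges weakly to $\mu_s$.
\end{cor}

\begin{proof}
Apply the Borel--Cantelli lemma to (\ref{dev}), for rational $\eta>0$ and for $g$ in a countable dense subset of $\mathcal C(\bar V,\mathbb R)$.
\end{proof}

\section{Applications. Examples.}\label{sec3}

If Jensen's inequality is omitted, the same proof describes single prehistories. For $z\in V$, let $p_z$ be the law of the random prehistory $(z,z_{-1},z_{-2},\ldots)$ obtained by choosing, at each step, one of the $d$ preimages in $V$ with equal probability.

\begin{cor}\label{single}
For Lebesgue almost every $z\in V$ and $p_z$-almost every prehistory of $z$, the measures $\frac1n\sum_{i=1}^n\delta_{z_{-i}}$ converge weakly to $\mu_s$.
\end{cor}

\begin{proof}
The integral of $\exp\sum_{i=1}^ng(z_{-i})$ with respect to $dp_z\,dm(z)$ is $d^{-n}$ times the left side of (\ref{change}). So its upper growth rate is $P(\Phi^s+g)-P(\Phi^s)$. Now use Lemma \ref{tangent}, Markov's inequality and the Borel--Cantelli lemma as above.
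\end{proof}

Transitivity and $\mathcal C^2$ smoothness were needed only for (c). So the results also hold for $\mathcal C^1$ maps whenever $\Phi^s$ has a unique equilibrium measure. Connectedness served only to make $d(\cdot)$ constant on $\Lambda$.

\medskip
\textbf{Examples:}

\textbf{1. Anosov endomorphisms.} For a transitive $\mathcal C^2$ Anosov endomorphism of a compact connected manifold, without critical points, we may take $\Lambda=V=U=M$. Then $d$ is the number of sheets of the covering $f$, and the sums run over all $n$-preimages.

\textbf{2. Exceptional points.} Let $f(\theta,w)=(2\theta,Tw)$ on $\mathbb R/\mathbb Z\times\mathbb T^2$, where $T$ is a hyperbolic automorphism. Here $d=2$ and $\Phi^s$ is constant, so $\mu_s$ is the measure of maximal entropy, namely Haar measure. All preimages of $z=(\theta,0)$ lie on the circle $\mathbb R/\mathbb Z\times\{0\}$, so $\mu_n^z$ does not converge to $\mu_s$. Thus the exceptional set in Corollary \ref{ae} need not be empty.

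\end{document}
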